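\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the centro-affine isospectral inequality of Szeg\"o--Weinberger type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman proved that the first non-zero even eigenvalue of the Hilbert--Brunn--Minkowski operator of an origin-symmetric $C^2_+$ convex body in $\R^n$ is at most $2n$, with equality exactly for ellipsoids. We derive the inequality and its equality case in a few lines from the Leibniz rule and the Cauchy--Schwarz inequality. The argument needs no integration by parts, no formula for the energy of an individual test function, and no averaging over directions. In a separate section we show that ellipsoids remain the only extremizers among \emph{all} origin-symmetric convex bodies, which answers a question of Milman.
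\end{abstract}

\section{Introduction}

Let $n \geq 2$. Lutwak's $L^p$-Minkowski problem \cite{Lutwak} prescribes the measure $h_K^{1-p} S_K$, where $h_K$ is the support function and $S_K$ the surface-area measure of a convex body $K \subset \R^n$. When $K$ is smooth and positively curved, linearizing this problem at $K$ gives the operator $\Delta_K + (n-p)\,\mathrm{Id}$ on $S^{n-1}$, where
\begin{equation} \label{eq:Delta}
\Delta_K z := \tr\big( (D^2 h_K)^{-1} D^2 (z h_K) \big) - (n-1) z
\end{equation}
is the Hilbert--Brunn--Minkowski operator (see Section \ref{sec:prelim} for notation). It goes back to Hilbert's proof of the Brunn--Minkowski inequality \cite[Section 52]{BF}, and in this form is due, up to a constant factor, to Kolesnikov and Milman \cite{KM}.

For origin-symmetric $K$, the parameter which governs uniqueness in the even problem is the first non-zero even eigenvalue
\begin{equation} \label{eq:lambda}
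\lambda_{1,e}(-\Delta_K) := \inf \left\{ \frac{\int z \, (-\Delta_K z) \, d\mu}{\Var_\mu(z)} \; ; \; z \in C^2(S^{n-1}) \text{ even and non-constant} \right\} .
\end{equation}
Here $\mu$ is the cone-volume measure of $K$, normalized to have mass one. The lower bound $\lambda_{1,e} \geq n$ is the infinitesimal form \cite{KM,Putterman} of the log-Brunn--Minkowski inequality conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. A proof of that conjecture was recently announced in \cite{OpenAI}, and Hu and Ivaki \cite{HI} have developed a counterpart of the spectral theory for polytopes. This note concerns the upper bound, and does not rely on these works.

\subsection{The sharp upper bound}

The following theorem was conjectured in \cite[Conjecture 5.15]{KM} and proved by Milman \cite[Theorem 1.1]{Milman}, who applied it to non-uniqueness in the even $L^p$-Minkowski problem. We write $\K^2_{+,e}$ for the origin-symmetric convex bodies with $C^2$ boundary and positive curvature.

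\begin{thm}[Milman] \label{thm:main}
Every $K \in \K^2_{+,e}$ satisfies
\[
\lambda_{1,e}(-\Delta_K) \leq 2n ,
\]
and equality holds precisely when $K$ is a centered ellipsoid.
\end{thm}

Milman's proof is the only one we know of. It tests \eqref{eq:lambda} on the square of one ``$K$-adapted linear function'' $\lin_{K,\xi} := \scalar{\cdot,\xi}/h_K$, and has two ingredients. The first is an exact formula for the energy of $\lin_{K,\xi}^2$, obtained by integration by parts \cite[Proposition 3.1]{Milman}. The second is a sharp inequality between the second and fourth moments of $\lin_{K,\xi}$, valid for a suitable $\xi$ \cite[Theorems 1.2 and 4.1]{Milman}. It is proved by moving $K$ to the $S_2$-isotropic position of Lutwak, Yang and Zhang \cite{LYZ} and computing Gaussian averages in $\xi$.

\subsection{Products of $K$-adapted linear functions}

We dispense with both ingredients by using the mixed products $u_i u_j$ of adapted linear functions along with their squares. When the numerators in \eqref{eq:lambda} are added up, the gradient terms combine at each point into a single square, which has the right sign to be discarded.

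\begin{prop} \label{prop:pointwise}
Let $K \in \K^2_{+,e}$, let $u_1,\ldots,u_n$ be $K$-adapted linear functions, and put $\rho := \sum_i u_i^2$. Then at every point of $S^{n-1}$,
\begin{equation} \label{eq:pointwise}
\sum_{i,j=1}^n u_i u_j \, (-\Delta_K)(u_i u_j) = 2(n-1) \rho^2 - \frac12 |\nabla \rho|_{g_K}^2 \leq 2(n-1) \rho^2 .
\end{equation}
\end{prop}

If the $u_i$ are orthonormal in $L^2(\mu)$, the denominators add up to at least $\frac{n-1}{n} \int \rho^2 d\mu$, and the bound $2n$ follows.

Several features of this argument are borrowed. The idea of taking test functions quadratic in the $\lin_{K,\xi}$ is Milman's, and our orthonormal basis plays the role of his isotropic position. That little about $\Delta_K$ matters beyond its first eigenspace is observed in \cite[Remark 5.2]{Milman}, where it is credited to a referee. Summing Rayleigh quotients over the coordinates of a map is a classical device of Weinberger \cite{Weinberger} and Hersch \cite{Hersch}, and $(u_i u_j)_{i,j}$ is a version of the Veronese map, used by Li and Yau \cite{LiYau} on the projective plane. What we add is that, for this map, the pointwise inequality \eqref{eq:pointwise} is all one needs.

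\subsection{The non-smooth case}

Let $\K_e$ be the class of all origin-symmetric convex bodies. Following Putterman \cite{Putterman}, Milman used mixed volumes to extend $\lambda_{1,e}$ to a parameter $\lambda^C_{1,e}(K)$ defined on $\K_e$; see \eqref{eq:lambdaC} below. He showed that $\lambda^C_{1,e}(K) \leq 2n$, and that equality forces $K$ to be a linear image of a tangential body of a ball \cite[Theorem 1.10]{Milman}. Whether $K$ must then be an ellipsoid was left open \cite[Remark 1.11]{Milman}. We recover the inequality from \eqref{eq:pointwise} and answer the question.

\begin{thm} \label{thm:general}
Every $K \in \K_e$ satisfies $\lambda^C_{1,e}(K) \leq 2n$, and equality holds precisely when $K$ is a centered ellipsoid.
\end{thm}

Section \ref{sec:prelim} fixes notation and checks the elementary properties of $\Delta_K$. Section \ref{sec:main} proves Proposition \ref{prop:pointwise} and Theorem \ref{thm:main}. Section \ref{sec:general} proves Theorem \ref{thm:general}, and is not needed for Theorem \ref{thm:main}.

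\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

Our reference for convex bodies is \cite{Schneider}. Given $K \in \K_e$, we write $V(K)$ for its volume, $\|\cdot\|_K$ for its norm, and $h = h_K$. Its cone-volume measure is $V_K := \frac1n h \, S_K$. This is an even measure on $S^{n-1}$ of mass $V(K)$, and we set $\mu := V_K / V(K)$. Integrals are over $S^{n-1}$ unless indicated otherwise, and $\Var_\mu(z) := \int z^2 d\mu - (\int z \, d\mu)^2$.

For $f \in C^2(S^{n-1})$ let $D^2 f := \nabla^2_{S^{n-1}} f + f \delta$, where $\delta$ is the round metric. This is the Euclidean Hessian of the $1$-homogeneous extension of $f$, restricted to $TS^{n-1}$. If $K \in \K^2_{+,e}$, then $h \in C^2(S^{n-1})$, $D^2 h > 0$, and $S_K$ has density $\det D^2 h$. In particular $\mu$ then has full support.

\subsection{Hilbert--Brunn--Minkowski operator}

Let $K \in \K^2_{+,e}$ and $g_K := D^2 h / h$. Expanding $D^2(zh)$ in \eqref{eq:Delta} gives, in a local frame,
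\[
\Delta_K z = g_K^{ab} \big( z_{ab} + 2 (\log h)_a z_b \big) ,
\]
where subscripts denote covariant derivatives for $\delta$. Hence we have the Leibniz rule
\begin{equation} \label{eq:Leibniz}
\Delta_K (z w) = z \Delta_K w + w \Delta_K z + 2 g_K(\nabla z, \nabla w), \qquad g_K(\nabla z,\nabla w) := g_K^{ab} z_a w_b .
\end{equation}

\subsection{$K$-adapted linear functions}

The functions $\lin_{K,\xi} = \scalar{\cdot,\xi}/h$, $\xi \in \R^n$, are odd. They form an $n$-dimensional subspace of $L^2(\mu)$, because $S_K$ is not concentrated on a great subsphere. Since $D^2$ annihilates linear functions, \eqref{eq:Delta} shows that for $K \in \K^2_{+,e}$,
\begin{equation} \label{eq:lin}
-\Delta_K \lin_{K,\xi} = (n-1) \lin_{K,\xi} .
\end{equation}

\subsection{Ellipsoids} \label{subsec:ellipsoids}

We recall why $\lambda_{1,e} = 2n$ for centered ellipsoids; this is used only for the ``if'' part of the equality statement. For the unit ball, $\Delta_K$ is the spherical Laplacian and $\mu$ is uniform. Spherical harmonics of degree $k$ have parity $(-1)^k$ and eigenvalue $k(k+n-2)$, so $\lambda_{1,e} = 2n$.

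Moreover, $\lambda_{1,e}$ is invariant under every $T \in GL_n$ \cite[Section 5.2]{KM}. Indeed, extend $z$ to be $0$-homogeneous. At $x \neq 0$, the Hessians of $zh$ and $h$ are quadratic forms on $\R^n / \R x$, and $\Delta_K z + (n-1) z$ is the trace of the former relative to the latter. As $h_{TK} = h_K \circ T^*$, we get $\Delta_{TK}(z \circ T^*) = (\Delta_K z) \circ T^*$. Also, $\int z \, dV_K = \int_K z(\nabla \|x\|_K) \, dx$, whence $\int z \circ T^* \, dV_{TK} = |\det T| \int z \, dV_K$. So $z \mapsto z \circ T^*$ preserves the quotient in \eqref{eq:lambda}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
By \eqref{eq:Leibniz} and \eqref{eq:lin},
\[
-\Delta_K (u_i u_j) = 2(n-1) u_i u_j - 2 g_K(\nabla u_i, \nabla u_j) .
\]
Multiply by $u_i u_j$, sum over $i$ and $j$, and use $\sum_i u_i \nabla u_i = \frac12 \nabla \rho$.
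\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $u_i = \lin_{K,\xi_i}$, $i = 1,\ldots,n$, orthonormal in $L^2(\mu)$, and let $\rho = \sum_i u_i^2$. Then $\int \rho \, d\mu = n$, so by Cauchy--Schwarz
\[
M := \int \rho^2 d\mu \geq n^2 , \qquad \text{while} \qquad \sum_{i,j} \Var_\mu(u_i u_j) = M - n > 0 .
\]
Each product $u_i u_j$ is even. Applying \eqref{eq:lambda} to each of them and then using \eqref{eq:pointwise}, we obtain
\[
\lambda_{1,e}(-\Delta_K) \, (M - n) \leq \sum_{i,j} \int u_i u_j \, (-\Delta_K)(u_i u_j) \, d\mu \leq 2(n-1) M .
\]
Therefore
\[
\lambda_{1,e}(-\Delta_K) \leq \frac{2(n-1)}{1 - n/M} \leq \frac{2(n-1)}{1 - 1/n} = 2n .
\]

If equality holds, then $M = n^2$. Since $\rho$ is continuous and $\mu$ has full support, this means that $\rho \equiv n$, that is,
\[
h_K^2 = \frac1n \sum_i \scalar{\cdot,\xi_i}^2 .
\]
Thus $K$ is a centered ellipsoid. The converse was checked in Subsection \ref{subsec:ellipsoids}.
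\end{proof}

\begin{rem}
Keeping the two discarded terms gives the quantitative bound
\[
2n - \lambda_{1,e}(-\Delta_K) \geq \frac{2 \Var_\mu(\rho) + \frac12 \int |\nabla \rho|^2_{g_K} d\mu}{\Var_\mu(\rho) + n(n-1)} .
\]
Here $\rho = n \, (h_E / h_K)^2$, where $E = \Gamma_{-2} K$ is the ellipsoid of \cite{LYZ}.
\end{rem}

\begin{rem}
The difference from the averaging in \cite{Milman} can be seen as follows. If $w = \sum_i G_i u_i$ with independent standard Gaussians $G_i$, then every quadratic form $q$ satisfies $\E \, q(w^2) = 2 \sum_{i,j} q(u_i u_j) + q(\rho)$. A Gaussian average thus includes $\rho$ as an extra test function. Its energy exactly uses up the negative term in \eqref{eq:pointwise}, and it takes an integration by parts to see this. We leave $\rho$ out.
\end{rem}

\section{The non-smooth case} \label{sec:general}

\subsection{Mixed volumes}

We use the following standard facts \cite[Sections 3.4, 4.2, 5.1, 5.2]{Schneider}. The class $\K^2_{+,e}$ is dense in $\K_e$ in the Hausdorff metric, and $V_K$ is weakly continuous in $K$. The mixed volume $V(\cdot,\ldots,\cdot)$ is symmetric and Hausdorff continuous. It extends multilinearly to differences $f$ of support functions, and $V(f,h,\ldots,h) = \frac1n \int f \, dS_K$.

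Fix $K \in \K_e$. When $zh$ and $wh$ are differences of support functions, put
\begin{align*}
\EE(z,w) & := (n-1) \left( \int z w \, d\mu - \frac{V(zh, wh, h, \ldots, h)}{V(K)} \right) , \\
Q(z,w) & := \EE(z,w) - 2n \Cov_\mu(z,w) ,
\end{align*}
and abbreviate $\EE(z) = \EE(z,z)$ and $Q(z) = Q(z,z)$. Both forms are symmetric, and vanish when one argument is constant. For $K \in \K^2_{+,e}$ and $z,w \in C^2(S^{n-1})$, one has the classical integration-by-parts formula \cite[Section 5.1]{KM}
\begin{equation} \label{eq:parts}
\EE(z,w) = \int z \, (-\Delta_K w) \, d\mu = \int g_K(\nabla z, \nabla w) \, d\mu .
\end{equation}

Call $z$ \emph{admissible} if $z + c = h_L / h_K$ for some $c \in \R$ and $L \in \K_e$. Approximating $K$ and $L$ by bodies in $\K^2_{+,e}$ and using \eqref{eq:parts}, we see that $\EE(z) \geq 0$ for such $z$. In this notation, Milman's parameter is
\begin{equation} \label{eq:lambdaC}
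\lambda^C_{1,e}(K) := \inf \left\{ \frac{\EE(z)}{\Var_\mu(z)} \; ; \; z \text{ admissible}, \ \Var_\mu(z) > 0 \right\} .
\end{equation}
For $K \in \K^2_{+,e}$ it equals $\lambda_{1,e}(-\Delta_K)$, as observed in \cite{Putterman}: every even $C^2$ function is then admissible, and every $L \in \K_e$ is a limit of bodies in $\K^2_{+,e}$.

\subsection{Calculations}

The first lemma extends \cite[Lemma 3.2]{Milman} from even powers to even convex functions. The extra freedom is what settles the equality case.

\begin{lemma} \label{lem:admissible}
Let $K \in \K_e$ and $w = \lin_{K,\xi}$, with $|w| \leq R$. If $\varphi \in C^1([-R,R])$ is even and convex, then $\varphi(w)$ is admissible, with a constant $c$ depending only on $\varphi$ and $R$.
\end{lemma}

\begin{proof}
Since $\varphi$ is the maximum of its tangent lines, on $\R^n \setminus \{0\}$ we have
\[
(\varphi(w) + c) \, h = \max_{|t| \leq R} \Big[ \big(c + \varphi(t) - t \varphi'(t)\big) h + \varphi'(t) \scalar{\cdot,\xi} \Big] .
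\]
For large $c$, all the coefficients of $h$ on the right are positive and the left-hand side is positive. It is then a positive, even, sublinear function, and so the support function of a body in $\K_e$.
\end{proof}

Identity \eqref{eq:powers} in the next lemma is a bilinear variant of \cite[Proposition 3.1]{Milman}.

\begin{lemma} \label{lem:energy}
Let $K \in \K_e$, let $w, u_1,\ldots,u_n$ be $K$-adapted linear functions, let $\rho = \sum_i u_i^2$, and let $k \geq 2$ be even. Then
\begin{align}
\sum_{i,j} \EE(u_i u_j) + \frac12 \EE(\rho) & = 2(n-1) \int \rho^2 d\mu , \label{eq:trace} \\
\EE(w^2, w^k) & = (n-1) \frac{2k}{k+1} \int w^{k+2} d\mu . \label{eq:powers}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $K \in \K^2_{+,e}$. By \eqref{eq:parts}, identity \eqref{eq:trace} is the integral of the equality in \eqref{eq:pointwise}. Identity \eqref{eq:powers} follows from \eqref{eq:parts} and \eqref{eq:lin}, since
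\[
g_K(\nabla w^2, \nabla w^k) = \frac{2k}{k+1} \, g_K(\nabla w^{k+1}, \nabla w) .
\]

In general, let $K_l \to K$ with $K_l \in \K^2_{+,e}$, keeping fixed the vectors $\xi$ that define $w$ and the $u_i$. As $4 u_i u_j = (u_i + u_j)^2 - (u_i - u_j)^2$, each argument of $\EE$ above is a linear combination of even powers of adapted linear functions. For such a power, Lemma \ref{lem:admissible} gives a single $c$ for which all the $(\lin_{K_l,\xi}^k + c) h_{K_l}$ are support functions, and they converge uniformly to $(\lin_{K,\xi}^k + c) h_K$. By the continuity of mixed volumes and of $V_K$, both identities pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Centered ellipsoids have $\lambda^C_{1,e} = \lambda_{1,e} = 2n$. It therefore suffices to assume that $\lambda^C_{1,e}(K) \geq 2n$ and to show that $K$ is an ellipsoid. Under this assumption, $Q(z) \geq 0$ for every admissible $z$. Let $w$ be any adapted linear function with $\int w^2 d\mu = 1$, and write $m_k := \int w^k d\mu$.

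\medskip
\noindent\textbf{Step 1: $Q(w^2) = 0$.}
Complete $u_1 = w$ to an orthonormal basis $u_1,\ldots,u_n$ of the adapted linear functions, and define $\rho$ and $M \geq n^2$ as in Section \ref{sec:main}. The mixed products need not be admissible now, so we pass to squares. Let $v = \sum_i \eps_i u_i$ with independent uniform signs $\eps_i$. Then $v^2 = \rho + 2 \sum_{i<j} \eps_i \eps_j u_i u_j$, and so by \eqref{eq:trace},
\begin{align*}
\sum_i Q(u_i^2) + \frac12 \E \, Q(v^2) & = \sum_{i,j} Q(u_i u_j) + \frac12 Q(\rho) \\
& = 2(n-1) M - 2n (M - n) - n (M - n^2) \\
& = -(n+2)(M - n^2) \leq 0 .
\end{align*}
By Lemma \ref{lem:admissible}, every term on the left is non-negative. Hence they all vanish, and in particular $Q(w^2) = 0$.

\medskip
\noindent\textbf{Step 2: the moments of $w$ do not depend on $w$.}
Let $k \geq 2$ be even. For small $s$ of \emph{either sign}, $t^2 + s t^k$ is convex on $[-R,R]$, where $R = \max |w|$. By Lemma \ref{lem:admissible} and Step 1,
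\[
0 \leq Q(w^2 + s w^k) = 2 s \, Q(w^2, w^k) + s^2 Q(w^k)
\]
for all such $s$, and so $Q(w^2,w^k) = 0$. By \eqref{eq:powers} and $m_2 = 1$, this reads
\[
(n-1) \frac{2k}{k+1} m_{k+2} = 2n (m_{k+2} - m_k) , \qquad \text{that is,} \qquad m_{k+2} = \frac{n(k+1)}{n+k} \, m_k .
\]
This determines all the even moments. The odd ones vanish, because $w$ is odd and $\mu$ is even.

\medskip
\noindent\textbf{Step 3: $K$ is an ellipsoid.}
Fix an orthonormal basis $u_1,\ldots,u_n$, and write $u = (u_1,\ldots,u_n)$ as $u(\theta) = T\theta / h(\theta)$ with $T \in GL_n$. Let $\nu$ be the push-forward of $\mu$ under $u$. By Step 2, the moments $\int_{\R^n} \scalar{a,y}^k d\nu(y)$ are the same for all unit vectors $a$. As $\nu$ has compact support, expanding its Fourier transform in a power series shows that $\nu$ is rotation invariant.

The support of $\nu$ lies in $u(S^{n-1}) = \{ y \, ; \, h(T^{-1} y) = 1 \}$. This set does not contain the origin, so by rotation invariance it contains a centered sphere of some radius $r > 0$. By homogeneity, $h(x) = |Tx| / r$ for all $x$, and $K$ is a centered ellipsoid. \qed

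\begin{rem}
Step 2 uses moments of every order. It therefore says nothing about the related question in \cite[Remark 4.3]{Milman}, which asks whether equality in the fourth-moment inequality alone characterizes ellipsoids.
\end{rem}

\end{document}
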